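\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ue}{\mathbf u}
\newcommand{\ve}{\mathbf v}
\newcommand{\me}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\bu}{\bar{\mathbf u}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A short proof of the convergence of $D$-solutions to the steady
Navier--Stokes system in plane exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov, Pileckas and Russo proved that a steady Navier--Stokes flow with
finite Dirichlet integral in a plane exterior domain has a uniform limit at
infinity. We give a short proof of this theorem in full generality. The
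analysis of level lines in the earlier proofs is replaced by one integration
by parts, in which a cut-off of the Bernoulli pressure is tested against a
bounded function increasing in the direction of the flow. Boundedness of the
velocity is not used; it is obtained together with the convergence.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be an exterior domain, and fix $R_0>0$ such that
$\Omega_0=\{z:|z|\ge R_0\}$ is contained in $\Omega$. A solution of the steady
Navier--Stokes system
\begin{equation}\label{NS}
\left\{\begin{aligned}
\nu\Delta\ue-(\ue\cdot\nabla)\ue-\nabla p&=\mathbf 0&&\text{in }\Omega,\\
\dv\ue&=0&&\text{in }\Omega
\end{aligned}\right.
\end{equation}
with viscosity $\nu>0$ is called a {\it $D$-solution} if
\begin{equation}\label{D}
\int_\Omega|\nabla\ue|^2<\infty .
\end{equation}
This class goes back to J.~Leray \cite{Ler}, and its members are smooth in
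$\Omega$ (see \cite{Galdi}). In the plane, condition \eqref{D} alone allows a
function to grow at infinity.

D.~Gilbarg and H.~Weinberger \cite{GW} showed that the pressure of every
$D$-solution has a finite limit, that $\nabla\ue\to0$, and that the gradient
of the vorticity
\[
\omega=\partial_2u_1-\partial_1u_2
\]
is square integrable near infinity. For bounded $\ue$ they found a vector
$\ue_\infty$ such that
\begin{equation}\label{mean}
\int_0^{2\pi}|\ue(r,\theta)-\ue_\infty|^2\,d\theta\to0
\qquad\text{as }r\to\infty .
\end{equation}
For solutions vanishing on $\partial\Omega$, Ch.~Amick \cite{Amick} proved
that $\ue$ is bounded and that $|\ue|\to|\ue_\infty|$ uniformly. The general
case was settled by M.~Korobkov, K.~Pileckas and R.~Russo, who established
boundedness in \cite{KPRb} and then convergence in \cite{KPR}. Our purpose is
to give a simpler proof of their result.

\begin{theorem}[\cite{KPR}]\label{T}
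Let $\ue$ be a $D$-solution of \eqref{NS} in an exterior domain
$\Omega\subset\R^2$. Then there is a vector $\ue_\infty\in\R^2$ such that
\begin{equation}\label{conv}
\ue(z)\to\ue_\infty\qquad\text{uniformly as }|z|\to\infty .
\end{equation}
In particular, $\ue$ is bounded in $\Omega_0$, and \eqref{mean} holds with the
same vector.
\end{theorem}

The proof in \cite{KPR} starts from the boundedness theorem of \cite{KPRb} and
splits into two cases according to the topology of the level sets of $\omega$.
One case is treated by the Morse--Sard theorem and the coarea formula, the
other by Amick's analysis of the function $\Phi-\omega\psi$, where $\psi$ is a
stream function and
\[
\Phi=p+\tfrac12|\ue|^2
\]
is the Bernoulli pressure. A later route to Theorem~\ref{T} goes through the
``basic velocity estimates'' of J.~Guillod, M.~Korobkov and X.~Ren
\cite{GKR,KR} (see the survey \cite{KRs}, and \cite{KZ} for refinements deduced
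from them). These estimates give quantitative information that we do not seek
here. The argument of \cite{GKR} also rests on level sets: it uses the fact,
proved in \cite{KPRn} by Amick's ideas, that $\omega$ keeps its sign between
suitable level lines of $\Phi$.

Our proof has two steps. First we show that, far from the origin, $\ue$ points
almost in a fixed direction $\ee$ wherever it is not small (Lemma~\ref{dir}).
This follows from the angle estimate of \cite{GW} and the maximum principle
for $\Phi$. Then we test the equation for a cut-off $F(\Phi)$ against a
bounded increasing function of $x\cdot\ee$. The outcome is an approximate
Bernoulli law: if a speed is attained in a distant bounded region and is not
small, then it is nearly attained on the boundary of that region
(Lemma~\ref{key}). Applied to rings, this gives boundedness and convergence at
once. We need no stream function, no information on level sets or on the sign
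of $\omega$, no analyticity and no decay rates, and the flux through
$\partial\Omega$ plays no role.

The idea that a nearly constant direction of the flow restricts $\Phi$ is
present in \cite{KPRn,GKR}, and the equation for $\Phi$ is integrated, without
a weight, between two level lines in \cite{KPRb}. Bounded monotone multipliers
are familiar in other settings, for instance from Kato's smoothing estimate
\cite{Kato}. The new point is the use of such a multiplier in Lemma~\ref{key}.
From the asymptotic theory of $D$-solutions we take only the classical facts of
\cite{GW} listed in Lemma~\ref{GW}, and these are reproved in the Appendix.

\section{Notations and preliminaries}

We write $B(z,r)$ and $S(z,r)$ for the open disk and the circle with center
$z$ and radius $r$, and $\bar f(z,r)$ for the mean value of $f$ over $S(z,r)$.
The oscillation $\osc_Ef$ is the diameter of $f(E)$. For $a,b\in\R^2$ we put
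$a^\perp=(-a_2,a_1)$ and $a\wedge b=a_1b_2-a_2b_1$; accordingly,
$\nabla^\perp=(-\partial_2,\partial_1)$. All limits as $|z|\to\infty$ are
uniform with respect to the direction of $z$.

The following standard lemma (cf.\ \cite{GW}) holds for any scalar or vector
function $f$ which is smooth on the ring $A$ in question. The constant $C$ is
absolute.

\begin{lemma}\label{circ}
{\rm(i)} Let $A=\{x:r\le|x-z|\le2r\}$. There is $\rho\in(r,2r)$ such that
\[
|f(x)-\bar f(z,t)|\le C\|\nabla f\|_{L^2(A)}
\qquad\text{for all }x\in S(z,\rho),\ t\in[r,2r].
\]
{\rm(ii)} Let $z\ne0$ and $A=\{x:|z|/2\le|x|\le2|z|\}$. Then
\[
|\bar f(z,|z|/4)-\bar f(0,|z|)|\le C\|\nabla f\|_{L^2(A)}.
\]
\end{lemma}

\textsc{Proof.} (i) Put $M=r^{-1}\int_A|\nabla f|$, so that
$M\le\sqrt{3\pi}\,\|\nabla f\|_{L^2(A)}$. For some $\rho\in(r,2r)$ we have
$\int_{S(z,\rho)}|\nabla f|\,ds\le M$, hence $|f-\bar f(z,\rho)|\le M$ on
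$S(z,\rho)$. Moreover, $\int_r^{2r}|\partial_t\bar f(z,t)|\,dt\le M$.

(ii) After a rotation and a dilation, $z=(1,0)$. The difference of the two
means is a bounded linear functional on $W^{1,2}(A)$ by the trace theorem, and
it vanishes on constants. Now apply the Poincar\'e inequality. \qed

\section{Proof of the main Theorem~\ref{T}}

Replacing $(\ue,p)$ by $(\ue/\nu,p/\nu^2)$, we assume that $\nu=1$. Since
$\Delta\ue=-\nabla^\perp\omega$ and
$(\ue\cdot\nabla)\ue=\frac12\nabla|\ue|^2-\omega\ue^\perp$, the momentum
equation reads
\begin{equation}\label{grad}
\nabla\Phi=-\nabla^\perp\omega+\omega\ue^\perp .
\end{equation}
Its curl and its divergence are the well-known equations
\begin{equation}\label{L}
L\omega=0,\qquad L\Phi=\omega^2,\qquad\text{where }L=\Delta-\ue\cdot\nabla .
\end{equation}
We shall use the following facts, none of which presupposes that $\ue$ is
bounded (see the Appendix).

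\begin{lemma}[\cite{GW}]\label{GW}
For every $D$-solution of \eqref{NS}:
\begin{itemize}
\item[\rm(i)] $\nabla\omega\in L^2(\Omega_0)$;
\item[\rm(ii)] $\omega(z)\to0$ and $\osc_{B(z,1)}\ue\to0$ as $|z|\to\infty$;
\item[\rm(iii)] $p(z)$ has a finite limit as $|z|\to\infty$.
\end{itemize}
\end{lemma}

Normalize the pressure so that its limit is zero, and put
$q=\sqrt{2\max(\Phi,0)}$. This continuous function is our substitute for the
speed:
\begin{equation}\label{q}
\bigl|\,q(z)-|\ue(z)|\,\bigr|\le\sqrt{2|p(z)|}\to0\qquad\text{as }|z|\to\infty .
\end{equation}
Since $L\Phi\ge0$, it obeys the maximum principle
\begin{equation}\label{max}
\max_{\overline G}q=\max_{\partial G}q
\qquad\text{for every bounded open set }G\subset\Omega_0 .
\end{equation}
By Lemma~\ref{circ}(i), \eqref{D} and \eqref{q}, for large $n$ there are
circles $S_n=S(0,\rho_n)$ with $2^n<\rho_n<2^{n+1}$ such that
\begin{equation}\label{good}
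\sup\Bigl\{\bigl|\,q(x)-|\bu(0,t)|\,\bigr|:\ x\in S_n,\ 2^n\le t\le2^{n+1}\Bigr\}
\to0\qquad\text{as }n\to\infty .
\end{equation}

The next lemma is a variant of the angle estimate of Gilbarg and Weinberger
\cite[proof of Theorem~4]{GW}.

\begin{lemma}\label{angle}
Let $1\le r_1<r_2$ and $A=\{x:r_1\le|x-z|\le r_2\}\subset\Omega_0$. Suppose
that $|\bu(z,r)|\ge\sigma>0$ for $r_1\le r\le r_2$, and let $\varphi(r)$ be a
continuous branch of the argument of $\bu(z,r)$. Then
\[
|\varphi(r_2)-\varphi(r_1)|\le
C_\sigma\Bigl(\max_A|\omega|+\int_A|\nabla\ue|^2\Bigr),
\]
where $C_\sigma$ depends only on $\sigma$.
\end{lemma}

\textsc{Proof.} As $\dv\ue=0$, we have
$\ue\wedge\partial_1\ue=\ue\cdot\nabla u_2$ and
$\ue\wedge\partial_2\ue=-\ue\cdot\nabla u_1$. So the momentum equation can be
written as
\[
\ue\wedge\partial_1\ue+\partial_1\omega=-\partial_2p,\qquad
\ue\wedge\partial_2\ue+\partial_2\omega=\partial_1p .
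\]
In polar coordinates centered at $z$ this gives
$\ue\wedge\partial_r\ue+\partial_r\omega=-r^{-1}\partial_\theta p$. Averaging
over $S(z,r)$ removes the pressure. With $\me(r)=\bu(z,r)$ we obtain
\[
\me\wedge\me'+\bar\omega'=-\overline{(\ue-\me)\wedge\partial_r\ue}.
\]
Since $\me\wedge\me'=|\me|^2\varphi'$, it follows that
\[
\Bigl(\varphi+\frac{\bar\omega}{|\me|^2}\Bigr)'
=-\frac{\overline{(\ue-\me)\wedge\partial_r\ue}}{|\me|^2}
-\frac{2\bar\omega\;\me\cdot\me'}{|\me|^4}.
\]
By Wirtinger's inequality,
$\overline{|\ue-\me|^2}\le r^2\,\overline{|\nabla\ue|^2}$. Also
$|\bar\omega|\,|\me'|\le\sqrt2\;\overline{|\nabla\ue|^2}$. Hence, for $r\ge1$,
the right-hand side is at most
\[
(\sigma^{-2}r+3\sigma^{-3})\,\overline{|\nabla\ue|^2}
\le C_\sigma\int_{S(z,r)}|\nabla\ue|^2\,ds
\]
in absolute value. Integrate from $r_1$ to $r_2$. \qed

\medskip
If $\ue(z)\to\mathbf0$, then Theorem~\ref{T} holds. So from now on we assume
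that
\begin{equation}\label{nonzero}
\limsup_{|z|\to\infty}q(z)>2\sigma_0\qquad\text{for some }\sigma_0>0 .
\end{equation}
At this stage the upper limit may be infinite.

\begin{lemma}\label{dir}
There is a unit vector $\ee$ such that, for every $\sigma>0$,
\[
\frac{\ue(z)}{|\ue(z)|}\to\ee\qquad
\text{as $|z|\to\infty$ within the set }\{|\ue|\ge\sigma\}.
\]
\end{lemma}

\textsc{Proof.} If $q\le2\sigma_0$ on infinitely many circles $S_n$, then by
\eqref{max} the same holds between them, contrary to \eqref{nonzero}. Thus
$\max_{S_n}q>2\sigma_0$ for all large $n$, and \eqref{good} gives
$|\bu(0,r)|\ge\sigma_0$ for all large $r$. By Lemma~\ref{angle},
Lemma~\ref{GW}(ii) and the Cauchy criterion, $\bu(0,r)/|\bu(0,r)|$ tends to a
unit vector $\ee$ as $r\to\infty$.

Now let $|z|\to\infty$ with $|\ue(z)|\ge\sigma$. For $1\le r\le|z|/4$ take the
circle $S(z,\rho)$ provided by Lemma~\ref{circ}(i) for $f=\ue$. The disk
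$B(z,2r)$ lies in $\{x:|x|\ge|z|/2\}$, so \eqref{q} and \eqref{max} give,
uniformly in $r$,
\[
\sigma\le q(z)+o(1)\le\max_{S(z,\rho)}q+o(1)\le|\bu(z,r)|+o(1).
\]
Therefore $|\bu(z,r)|\ge\sigma/2$ for all $r\in[1,|z|/4]$ once $|z|$ is large.
The four vectors
\[
\ue(z),\qquad\bu(z,1),\qquad\bu(z,|z|/4),\qquad\bu(0,|z|)
\]
thus stay away from zero. The angles between consecutive ones tend to zero by
Lemma~\ref{GW}(ii), Lemma~\ref{angle} and Lemma~\ref{circ}(ii), respectively,
and the direction of the last one tends to $\ee$. \qed

\medskip
We come to the main step.

\begin{lemma}\label{key}
For every $\e\in(0,1)$ there is $R>R_0$ with the following property. If
$G\subset\{x:|x|>R\}$ is a bounded open set, $z\in G$ and $q(z)\ge3\e$, then
\[
|q(y)-q(z)|<\e\qquad\text{for some }y\in\partial G .
\]
\end{lemma}

\textsc{Proof.} By \eqref{q}, Lemma~\ref{dir} and Lemma~\ref{GW}(ii), if $R$ is
large enough, then at every point $x$ with $|x|>R$
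\begin{gather}
q(x)\ge2\e\quad\Longrightarrow\quad
\ue(x)\cdot\ee\ge\e\ \text{ and }\ |\ue(x)|\le2q(x),\label{drift}\\
\osc_{B(x,1)}q\le\e/2 .\label{unit}
\end{gather}
Fix a nonnegative function $\chi\in C_0^\infty(-\e,\e)$ equal to $1$ on
$[-\e/2,\e/2]$. Suppose that $q(z)\ge3\e$ but $|q-q(z)|\ge\e$ everywhere on
$\partial G$, and consider in $G$ the function
\[
g(x)=\chi\bigl(q(x)-q(z)\bigr).
\]
Its support is a compact subset of $G$ on which $q>2\e$; in particular, $g$ is
smooth. By \eqref{unit} the disk $B(z,1)$ does not meet $\partial G$. Hence
this disk lies in $G$, and $g=1$ on it.

On $\supp g$ we have $g=F(\Phi)$ with $F(t)=\chi(\sqrt{2t}-q(z))$, so by
\eqref{L}
\[
Lg=F'(\Phi)\,\omega^2+F''(\Phi)|\nabla\Phi|^2
=\frac{\chi'}{q}\,\omega^2
+\Bigl(\chi''-\frac{\chi'}{q}\Bigr)\frac{|\nabla\Phi|^2}{q^2}.
\]
There $|\nabla\Phi|/q\le|\nabla\omega|/(2\e)+2|\omega|$ by \eqref{grad} and
\eqref{drift}. Consequently,
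\begin{equation}\label{Lg}
|Lg|\le C_\e\bigl(\omega^2+|\nabla\omega|^2\bigr)\qquad\text{in }G,
\end{equation}
where $C_\e$ does not depend on $R$, $G$ or $z$, however large $q(z)$ may be.

Take the test function
\[
\eta(x)=\arctan\Bigl(\frac\e2\,(x-z)\cdot\ee\Bigr).
\]
It satisfies $|\eta|\le\pi/2$, $\nabla\eta=|\nabla\eta|\,\ee$ and
$|\Delta\eta|\le\frac\e2|\nabla\eta|$. Hence, by \eqref{drift},
\[
\Delta\eta+\ue\cdot\nabla\eta\ge\frac\e2|\nabla\eta|\qquad\text{on }\supp g .
\]
Moreover, $|\nabla\eta|\ge2\e/5$ in $B(z,1)$. Integrating by parts, and using
$\dv\ue=0$ and \eqref{Lg}, we get
\[
\frac{\pi\e^2}5\le\int_Gg\,(\Delta\eta+\ue\cdot\nabla\eta)=\int_G\eta\,Lg
\le\frac\pi2\,C_\e\int_{|x|>R}\bigl(\omega^2+|\nabla\omega|^2\bigr).
\]
By \eqref{D} and Lemma~\ref{GW}(i), this is impossible for large $R$. \qed

\medskip
\textsc{Proof of Theorem~\ref{T}.} Fix $\e\in(0,1)$ and take $R$ from
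Lemma~\ref{key}. By \eqref{good} we can choose $n$ such that $\rho_n>R$ and
$\osc_{S_k}q\le\e$ for all $k\ge n$. For $k>n$ let $G$ be the open ring between
$S_n$ and $S_k$. The set $q(G)$ is an interval. By Lemma~\ref{key} it is covered
by three intervals of length at most $3\e$, namely $[0,3\e]$ and the
$\e$-neighborhoods of $q(S_n)$ and of $q(S_k)$. Thus $\osc_Gq\le9\e$, and letting
$k\to\infty$ we find
\[
\osc_{\{|x|>\rho_n\}}q\le9\e .
\]
Since $\e$ is arbitrary, $q$ has a finite limit $\ell$ at infinity. By
\eqref{q} and \eqref{nonzero}, $|\ue(z)|\to\ell>0$. Now Lemma~\ref{dir} with
$\sigma=\ell/2$ gives \eqref{conv} with $\ue_\infty=\ell\,\ee$. \qed

\section{Appendix}

To keep the paper self-contained, we prove here Lemma~\ref{GW}, which is due to
Gilbarg and Weinberger \cite{GW}. As before, $\nu=1$. For large $n$ put
\[
A_n=\{x:2^{n-1}<|x|<2^{n+2}\},\qquad d_n=\|\nabla\ue\|_{L^2(A_n)},
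\]
so that $\sum d_n^2<\infty$. Constants may now depend on the solution, but not
on $n$. Lemma~\ref{circ}(i) gives $|\bu(0,2^{n+1})-\bu(0,2^n)|\le Cd_n$, whence
$|\bu(0,2^n)|\le C\sqrt n$ by the Cauchy--Schwarz inequality. The
Sobolev--Poincar\'e inequality, rescaled to $A_n$, gives
$\|\ue-\bu(0,2^n)\|_{L^4(A_n)}\le C2^{n/2}d_n$. Therefore
\begin{equation}\label{growth}
\|\ue\|_{L^4(A_n)}\le C\,2^{n/2}\sqrt n,\qquad
\|\ue\|_{L^2(A_n)}\le C\,2^n\sqrt n .
\end{equation}

\textsc{Proof of} (i). Take $\zeta\in C_0^\infty(A_n)$ with $0\le\zeta\le1$,
$|\nabla\zeta|\le C2^{-n}$, and $\zeta=1$ for $2^n\le|x|\le2^{n+1}$. Testing
$L\omega=0$ with $\zeta^2\omega$ yields
\[
\int|\nabla(\zeta\omega)|^2
=\int\omega^2|\nabla\zeta|^2+\int\zeta\omega^2\,\ue\cdot\nabla\zeta .
\]
Let $X=\|\zeta\omega\|_{W^{1,2}(\R^2)}$. By H\"older's inequality,
\eqref{growth} and the embedding $W^{1,2}(\R^2)\subset L^4(\R^2)$,
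\[
X^2\le Cd_n^2+C2^{-n}\|\ue\|_{L^4(A_n)}\,d_n\,\|\zeta\omega\|_{L^4}
\le Cd_n^2+Cd_nX .
\]
So $X^2\le Cd_n^2$, and it remains to sum over $n$. \qed

\medskip
\textsc{Proof of} (ii). For large $r$,
\[
\max_{S(0,r)}\omega^2\le
\int_{S(0,r)}\bigl(\omega^2+2|\omega||\nabla\omega|\bigr)\,ds .
\]
By (i) the right-hand side is integrable in $r$, so it tends to zero along some
sequence $r_k\uparrow\infty$. The maximum principle for $L\omega=0$, applied
between consecutive circles $S(0,r_k)$, shows that $\omega\to0$. Next, apply the
interior $W^{2,2}$ estimate for the equation $\Delta\ue=-\nabla^\perp\omega$ to
$\ue$ minus its mean over $B(z,2)$. As $W^{2,2}$ embeds in $L^\infty$, we get
\[
\osc_{B(z,1)}\ue\le
C\bigl(\|\nabla\ue\|_{L^2(B(z,2))}+\|\nabla\omega\|_{L^2(B(z,2))}\bigr),
\]
which tends to zero as $|z|\to\infty$. \qed

\medskip
\textsc{Proof of} (iii). The divergence of the momentum equation is
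$\Delta p=2\det\nabla\ue$. The use of this Jacobian structure is standard; cf.\
\cite{CLMS,AR}. We apply Wente's inequality \cite{W} (see also \cite{CLMS}) in
the following form: {\sl if $\ve\in C_0^\infty(\R^2;\R^2)$, then the logarithmic
potential $P$ solving $\Delta P=2\det\nabla\ve$ tends to zero at infinity, and}
\[
\|P\|_{L^\infty(\R^2)}+\|\nabla P\|_{L^2(\R^2)}
\le C\|\nabla v_1\|_{L^2(\R^2)}\|\nabla v_2\|_{L^2(\R^2)} .
\]
Let $\ve$ be a smooth field on $\R^2$ equal to $\ue$ near infinity. Like every
gradient in $L^2(\R^2)$, $\nabla\ve$ is an $L^2$ limit of gradients of
$C_0^\infty$ fields. By bilinearity and the above inequality, the corresponding
potentials converge uniformly to a continuous function $P$ such that
$\Delta P=2\det\nabla\ve$, $\nabla P\in L^2(\R^2)$ and $P\to0$ at infinity.

The function $h=p-P$ is harmonic near infinity, and
$\nabla h=-\nabla^\perp\omega-(\ue\cdot\nabla)\ue-\nabla P$. By \eqref{growth},
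\[
2^{-n}\int_{A_n}|\nabla h|\le C\sqrt n\,b_n,\qquad
b_n=d_n+\|\nabla\omega\|_{L^2(A_n)}+\|\nabla P\|_{L^2(A_n)} .
\]
Since $\sum b_n^2<\infty$, we have $\liminf\sqrt n\,b_n=0$. Expand the
holomorphic function $\partial_1h-i\partial_2h$ near infinity in a Laurent
series $\sum c_k(x_1+ix_2)^k$. Cauchy's formula for $c_k$, averaged over the
circles $S(0,r)\subset A_n$, gives
\[
|c_k|\,2^{n(k+1)}\le C_k\,2^{-n}\int_{A_n}|\nabla h| .
\]
Hence $c_k=0$ for all $k\ge-1$, that is, $\nabla h=O(|x|^{-2})$. So $h$ has a
finite limit at infinity, and therefore so does $p=h+P$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{Amick} C.J.~Amick, On Leray's problem of steady Navier--Stokes flow
past a body in the plane, {\it Acta Math.} {\bf161} (1988), 71--130.

\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer and S.~Semmes, Compensated
compactness and Hardy spaces, {\it J. Math. Pures Appl.} {\bf72} (1993),
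247--286.

\bibitem{Galdi} G.P.~Galdi, {\it An Introduction to the Mathematical Theory of
the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GW} D.~Gilbarg and H.F.~Weinberger, Asymptotic properties of steady
plane solutions of the Navier--Stokes equations with bounded Dirichlet
integral, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf5} (1978),
381--404.

\bibitem{GKR} J.~Guillod, M.~Korobkov and X.~Ren, Existence and uniqueness for
plane stationary Navier--Stokes flows with compactly supported force,
{\it Comm. Math. Phys.} {\bf397} (2023), 729--762; arXiv:2111.11042.

\bibitem{Kato} T.~Kato, On the Cauchy problem for the (generalized)
Korteweg--de Vries equation, in: {\it Studies in Applied Mathematics},
Adv. Math. Suppl. Stud. {\bf8}, Academic Press, 1983, 93--128.

\bibitem{KPR} M.V.~Korobkov, K.~Pileckas and R.~Russo, On convergence of
arbitrary $D$-solution of steady Navier--Stokes system in $2D$ exterior
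domains, {\it Arch. Ration. Mech. Anal.} {\bf233} (2019), 385--407;
arXiv:1802.04656.

\bibitem{KPRb} M.V.~Korobkov, K.~Pileckas and R.~Russo, On the steady
Navier--Stokes equations in $2D$ exterior domains, {\it J. Differential
Equations} {\bf269} (2020), 1796--1828; arXiv:1711.02400.

\bibitem{KPRn} M.V.~Korobkov, K.~Pileckas and R.~Russo, Leray's plane steady
state solutions are nontrivial, {\it Adv. Math.} {\bf376} (2021), 107451;
arXiv:1911.11546.

\bibitem{KRs} M.~Korobkov and X.~Ren, Stationary solutions to the
Navier--Stokes system in an exterior plane domain: 90 years of search,
mysteries and insights, {\it J. Math. Fluid Mech.} {\bf25} (2023), article 55.

\bibitem{KR} M.~Korobkov and X.~Ren, On basic velocity estimates for the plane
steady-state Navier--Stokes system and its applications, arXiv:2405.17884.

\bibitem{KZ} M.~Korobkov and Z.~Zhuang, Sharp basic velocity estimates for the
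plane steady Navier--Stokes equations through vorticity, arXiv:2609.30844.

\bibitem{Ler} J.~Leray, \'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique,
{\it J. Math. Pures Appl.} {\bf12} (1933), 1--82.

\bibitem{AR} A.~Russo, On the asymptotic behavior of $D$-solutions of the plane
steady-state Navier--Stokes equations, {\it Pacific J. Math.} {\bf246} (2010),
253--256.

\bibitem{W} H.C.~Wente, An existence theorem for surfaces of constant mean
curvature, {\it J. Math. Anal. Appl.} {\bf26} (1969), 318--344.

\end{thebibliography}
}

\end{document}
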